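\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\bn}{\boldsymbol{n}}

\begin{document}

\title{Vacuum Electromagnetic Counterparts of Black-Hole Binaries:\\
An Exact Solution in Kerr Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of black-hole binaries in a uniform magnetic field show an
electromagnetic (EM) signal that resembles the gravitational one, with an
empirical scale factor that depends on the spins and on the multipole. We
derive the exact relation between the two signals for linear perturbations
of a Kerr black hole with any spin along the field. The induced EM potential
is the sum of two parts. One is an explicit first-order differential operator,
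built from the conformal Killing--Yano tensor, acting on the metric
perturbation. The other solves the ordinary Maxwell equations on the
\textit{unperturbed} Kerr spacetime, with a current that vanishes wherever
there is no matter. This holds in every gauge, at every radius and for every
nonzero frequency. It gives in closed form the field driven by each
gravitational quasinormal mode of a merger remnant. At first order in the
mass ratio, it reduces the emission from any orbit, including a plunge, to
the Teukolsky equation with a point source. We compute the far-zone waveform
through order $1/r$ in all multipoles and find that the operator relating it
to the strain is exactly quadratic in the spin. We also exhibit a
magnetic-dipole signal with no gravitational-wave partner. The nonlinear
merger phase of comparable-mass binaries lies outside this solution.
\end{abstract}

\maketitle

\section{Introduction}

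Mergers of supermassive black holes are among the main targets of space-borne
gravitational-wave (GW) detectors. They are expected to take place inside
circumbinary discs, whose currents thread the central region with a magnetic
field. A time-dependent spacetime sets this field in motion, so that the
binary produces EM waves even when both holes are neutral and no gas is
nearby.

This process was first simulated for nonspinning binaries
in~\cite{Pal09,Pal10}. M\"osta \textit{et al.}~\cite{Moesta10} then evolved a
test Maxwell field around four equal-mass binaries with different spins. They
found that the $\ell=m=2$ EM mode follows the GW mode up to a spin-dependent
factor, and that the amplitudes of the higher modes do not. They also
measured an efficiency, and suggested that the correlation extends to all
binaries.

Later simulations added a force-free plasma~\cite{PLL10,Moesta12,Alic12}, but
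the analytic understanding has remained partial. The conversion of GWs into
EM waves in flat space is a classical
subject~\cite{Gert62,Zeld73,Domcke25}. Solutions are available for a single
hole in uniform motion~\cite{Lyut11,Morozova14}. The force-free emission of a
binary has been estimated with a Newtonian metric and excised
holes~\cite{Yang16}. In the strong field, the EM waves driven by a ringing
Schwarzschild hole in a dipolar field have been computed
numerically~\cite{Clarkson04,Sotani14}. The difficulty is that the product of
the metric perturbation and the magnetic field acts as a current that fills
the whole spacetime. To our knowledge, no general closed-form solution of this
problem has been given on a black-hole background, even without spin.

Here we solve it for a uniform field, which improves on these works in four
ways. First, we remove the extended current by an explicit change of
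variable, Eq.~\eqref{eq:calA}, without any expansion in velocity, spin or
$1/r$. Second, we obtain the EM field of every gravitational quasinormal mode
in closed form. Third, we find the point source that is equivalent to a small
neutral companion on any geodesic. Finally, we replace the empirical scale
factors by a formula for all multipoles, Eq.~\eqref{eq:modes}, which also
isolates the part of the signal that is not a copy of the GWs. The leading
term of this formula at large $r$ is the known Gertsenshtein
effect~\cite{Gert62}. What is new is the complete solution behind it.

The method has several antecedents. We start from Wald's use of Killing
vectors as vector potentials~\cite{Wald74}, and from the identity underlying
Komar's current~\cite{Komar59}. Contracting a spin-2 field with a conformal
Killing--Yano tensor is a form of Penrose's spin lowering~\cite{PR86}.
Operator identities that return a time derivative of a Kerr perturbation
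appear in~\cite{AAB19}. The closest technique is that of~\cite{DKW22,WKD24},
where this tensor is used to solve Maxwell-type equations for the vector that
takes particular metric perturbations to Lorenz gauge. It has also been used
recently for the coupled perturbations of Kerr--Newman black
holes~\cite{KN26}. There the background EM field is aligned with the
principal null directions, whereas a uniform field is not.

Section~\ref{sec:eqs} contains the main result, its proof and the far-zone
waveform, and Sect.~\ref{sec:setup} describes where they apply. Isolated
black holes are treated in Sect.~\ref{sec:single} and binaries in
Sect.~\ref{sec:binary}. The emitted energy is discussed in
Sect.~\ref{sec:astro}, and Sect.~\ref{sec:end} gives a summary. We use
Gaussian units with $G=c=1$, signature $(-,+,+,+)$, and
$[\nabla_\alpha,\nabla_\beta]\zeta_\mu=R_{\alpha\beta\mu}{}^{\nu}\zeta_\nu$.

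\section{The Evolution Equations}
\label{sec:eqs}

\subsection{The Einstein Equations}

Let $g_{\mu\nu}$ be the Kerr metric with mass $M$ and angular momentum $aM$,
and let $t^\mu$ and $\psi^\mu$ be its stationary and axial Killing vectors.
We denote Boyer--Lindquist coordinates by a tilde. The principal conformal
Killing--Yano tensor is
\begin{equation}
k=\varrho\,d\tilde t\wedge d\varrho+a\,\varpi\,d\varpi\wedge d\tilde\phi\,,\qquad
\varrho^2=\tilde r^2+a^2\sin^2\tilde\theta\,,\qquad
\varpi^2=(\tilde r^2+a^2)\sin^2\tilde\theta\,.
\label{eq:k}
\end{equation}
It is smooth across the future horizon and satisfies~\cite{FKK17}
\begin{equation}
\nabla_\sigma k_{\alpha\beta}=g_{\sigma\alpha}t_\beta-g_{\sigma\beta}t_\alpha\,.
\label{eq:cky}
\end{equation}

The physical metric is $g_{\mu\nu}+h_{\mu\nu}$, and we work to first order in
$h_{\mu\nu}$ without fixing a gauge. With $h\equiv h^\alpha{}_\alpha$, we
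define
\begin{equation}
y_\mu=\nabla^\alpha h_{\alpha\mu}\,,\qquad
\Theta_\mu=y_\mu-\nabla_\mu h\,,\qquad
z_\mu=y_\mu-\tfrac12\nabla_\mu h\,,\qquad
(Rh)_{\alpha\mu}=R_{\alpha\beta\mu\nu}h^{\beta\nu}\,.
\end{equation}
The linearized Ricci tensor $\delta R_{\mu\nu}$ is given by
\begin{equation}
\Delta h_{\mu\nu}\equiv\Box h_{\mu\nu}+2(Rh)_{\mu\nu}
=\Lie_z g_{\mu\nu}-2\,\delta R_{\mu\nu}\,,
\label{eq:ricci}
\end{equation}
and the Einstein equations read
\begin{equation}
\delta R_{\mu\nu}=8\pi\bar T_{\mu\nu}\,,\qquad
\bar T_{\mu\nu}\equiv T_{\mu\nu}-\tfrac12 g_{\mu\nu}T\,.
\label{eq:einstein}
\end{equation}
The conserved tensor $T_{\mu\nu}$ describes the companion, if there is one.
It may be a distribution, because all the operators below are linear and have
smooth coefficients. As in~\cite{Moesta10}, the EM field is a test field.

\subsection{The Maxwell Equations}

A neutral Kerr hole in an aligned uniform field $B_0$ has the vector
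potential $A_\mu=\xi_\mu$, where~\cite{Wald74}
\begin{equation}
\xi^\mu=\tfrac12B_0\,(\psi^\mu+2a\,t^\mu)\,.
\label{eq:wald}
\end{equation}
We seek $\delta A_\mu$ such that $A_\mu+\delta A_\mu$ solves the source-free
Maxwell equations of the metric $g+h$. Let
$\Mx[b]_\mu=\Box b_\mu-\nabla_\mu\nabla^\alpha b_\alpha$ be the Maxwell
operator of the Kerr metric. For any symmetric tensor $s_{\mu\nu}$ set
\begin{equation}
W[s]_\mu=k^{\alpha\beta}\nabla_\alpha s_{\beta\mu}\,,\qquad
U[s]_\mu=t^\beta s_{\beta\mu}\,,\qquad
X[s]=W[s]+2U[s]\,.
\end{equation}
Our main result is the following.

\medskip
\textit{Let $h_{\mu\nu}$ solve Eq.~\eqref{eq:einstein} and let $\delta A_\mu$
solve the perturbed Maxwell equations. Then the one-form}
\begin{equation}
\mathcal{A}_\mu=\Lie_t\left(\delta A_\mu-h_{\mu\nu}\xi^\nu\right)
+\tfrac13\,\Lie_\xi X[h]_\mu
\label{eq:calA}
\end{equation}
\textit{has a gauge-invariant field strength and obeys the Maxwell equations
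of the unperturbed Kerr spacetime,}
\begin{equation}
\Mx[\mathcal{A}]_\mu=-4\pi\mathcal{J}_\mu\,,\qquad
\mathcal{J}_\mu=-4\,\Lie_t\left(\bar T_{\mu\nu}\xi^\nu\right)
+\tfrac43\,\Lie_\xi\left(W[\bar T]+4U[\bar T]\right)_\mu\,.
\label{eq:main}
\end{equation}
\textit{For fields proportional to $e^{-i\omega\tilde t+im\tilde\phi}$, with
real or complex $\omega\neq0$, the general solution of the perturbed Maxwell
equations is}
\begin{equation}
\delta A_\mu=h_{\mu\nu}\xi^\nu
-\frac{\Lambda}{3}\left(k^{\alpha\beta}\nabla_\alpha h_{\beta\mu}
+2t^\beta h_{\beta\mu}\right)+\hat A_\mu\,,\qquad
\Lambda\equiv B_0\left(a-\frac{m}{2\omega}\right),
\label{eq:solution}
\end{equation}
\textit{where $\hat A$ is any solution of $\Mx[\hat A]=-4\pi\hat J$ with the
same $\omega$ and $m$, and $\hat J=i\mathcal{J}/\omega$.}
\medskip

We call the terms of Eq.~\eqref{eq:solution} that contain $h_{\mu\nu}$ the
\textit{local part}, and $\hat A$ the \textit{decoupled part}. The current
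$\hat J$ does not involve $h_{\mu\nu}$ and vanishes in vacuum. The extreme
Newman--Penrose scalars of any Maxwell field on Kerr with a given conserved
current obey decoupled, separable equations~\cite{Teuk73}. Finding the field
of $\hat A$ is therefore a standard problem.

\subsection{Proof of the Decoupling}

\paragraph{Reduction to an operator identity.}
For any metric and any vector $\xi^\mu$, commuting two derivatives gives
\begin{equation}
\nabla^\alpha(\nabla_\alpha\xi_\mu-\nabla_\mu\xi_\alpha)
=\nabla^\alpha\pi_{\alpha\mu}-\nabla_\mu\pi^\alpha{}_\alpha-2R_{\mu\nu}\xi^\nu\,,
\qquad \pi_{\alpha\mu}\equiv2\nabla_{(\alpha}\xi_{\mu)}\,.
\end{equation}
We apply this to the metric $g+h$ and the fixed vector~\eqref{eq:wald}. The
corresponding one-form is $A_\mu+h_{\mu\nu}\xi^\nu$, and
$\pi_{\alpha\mu}=\Lie_\xi h_{\alpha\mu}$ is of first order. The right-hand side is
thus $\Lie_\xi\Theta_\mu-2\,\delta R_{\mu\nu}\xi^\nu$, and the perturbed
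Maxwell equations are equivalent to
\begin{equation}
\Mx[\delta A-h\cdot\xi]_\mu=-\Lie_\xi\Theta_\mu+2\,\delta R_{\mu\nu}\xi^\nu\,.
\label{eq:reduced}
\end{equation}
Only the first term on the right is extended in space. We shall prove that
every symmetric tensor $h_{\mu\nu}$ and every vector $\zeta^\mu$ satisfy
\begin{align}
\Mx\big[X[h]\big]&=3\,\Lie_t\Theta-2\left(W[\delta R]+4U[\delta R]\right),
\label{eq:identity}\\
X[\Lie_\zeta g]_\mu&=3\,\Lie_t\zeta_\mu
+\nabla_\mu\left(k^{\alpha\beta}\nabla_\alpha\zeta_\beta+t\cdot\zeta\right).
\label{eq:Xgauge}
\end{align}

These two identities imply the main result. The operators $\Lie_t$ and
$\Lie_\xi$ commute with each other and with $\Mx$. Adding $\Lie_t$ of
Eq.~\eqref{eq:reduced} to $\Lie_\xi/3$ of Eq.~\eqref{eq:identity} cancels
$\Theta$ and gives Eq.~\eqref{eq:main}. On a mode, $\Lie_t=-i\omega$ is
invertible and $\Lie_\xi=\Lambda\Lie_t$. The argument can then be reversed,
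which gives Eq.~\eqref{eq:solution}. Under a gauge transformation
$h\to h+\Lie_\zeta g$, $\delta A\to\delta A+\Lie_\zeta A+d\chi$, the
combination $\delta A-h\cdot\xi$ changes by $-\Lie_\xi\zeta+d\chi$. By
Eq.~\eqref{eq:Xgauge}, $\mathcal{A}$ changes only by a gradient.

\paragraph{Properties of the background.}
Let $K_{\alpha\beta}=\nabla_\alpha t_\beta$, which is antisymmetric.
Equation~\eqref{eq:cky}, Killing's equation and $R_{\mu\nu}=0$ give
\begin{equation}
\nabla^\alpha k_{\alpha\beta}=3t_\beta\,,\quad
\Box k_{\alpha\beta}=2K_{\alpha\beta}\,,\quad
\nabla_\sigma K_{\alpha\beta}=-R_{\alpha\beta\sigma}{}^{\nu}t_\nu\,,\quad
\nabla^\alpha K_{\alpha\beta}=0\,,\quad
\nabla^\alpha R_{\alpha\beta\mu\nu}=0\,.
\label{eq:bg}
\end{equation}
In terms of $Q_{\alpha\beta\mu\nu}\equiv k_\alpha{}^\sigma
R_{\sigma\beta\mu\nu}$, the commutator of two derivatives acting on $k$ is
\begin{equation}
Q_{\alpha\beta\mu\nu}-Q_{\beta\alpha\mu\nu}
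=g_{\beta\nu}K_{\mu\alpha}-g_{\alpha\nu}K_{\mu\beta}
-g_{\beta\mu}K_{\nu\alpha}+g_{\alpha\mu}K_{\nu\beta}\,.
\label{eq:integr}
\end{equation}
Its trace on $\alpha$ and $\mu$, together with the cyclic identity, yields
\begin{equation}
k^{\alpha\beta}R_{\alpha\mu\beta\nu}=2K_{\mu\nu}\,,\qquad
k^{\alpha\beta}R_{\alpha\beta\mu\nu}=4K_{\mu\nu}\,.
\label{eq:kR}
\end{equation}

\paragraph{Pure-gauge perturbations.}
By Eq.~\eqref{eq:kR},
\begin{equation}
k^{\alpha\beta}\nabla_\alpha\nabla_\beta\zeta_\mu=2K_{\mu\nu}\zeta^\nu\,,\qquad
k^{\alpha\beta}\nabla_\alpha\nabla_\mu\zeta_\beta
=k^{\alpha\beta}\nabla_\mu\nabla_\alpha\zeta_\beta+2K_{\mu\nu}\zeta^\nu\,.
\end{equation}
Moving $\nabla_\mu$ to the left with Eq.~\eqref{eq:cky}, we find
\begin{align}
W[\Lie_\zeta g]_\mu&=t^\alpha\nabla_\alpha\zeta_\mu+5K_{\mu\nu}\zeta^\nu
+\nabla_\mu\left(k^{\alpha\beta}\nabla_\alpha\zeta_\beta-t\cdot\zeta\right),
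\nonumber\\
U[\Lie_\zeta g]_\mu&=t^\alpha\nabla_\alpha\zeta_\mu-K_{\mu\nu}\zeta^\nu
+\nabla_\mu(t\cdot\zeta)\,.
\label{eq:WUgauge}
\end{align}
Since $\Lie_t\zeta_\mu=t^\alpha\nabla_\alpha\zeta_\mu+K_{\mu\nu}\zeta^\nu$,
this proves Eq.~\eqref{eq:Xgauge}.

\paragraph{The wave operator.}
Define $Y_\mu=K^{\alpha\beta}\nabla_\alpha h_{\beta\mu}$ and
$Z_\mu=t^\alpha(Rh)_{\alpha\mu}$. The product rule gives
\begin{align}
\Box U[h]_\mu&=U[\Delta h]_\mu+2Y_\mu-2Z_\mu\,,
\label{eq:boxU}\\
\Box W[h]_\mu&=2Y_\mu+2t^\beta\Box h_{\beta\mu}
-2t^\alpha\nabla^\beta\nabla_\alpha h_{\beta\mu}
+k^{\alpha\beta}\Box\nabla_\alpha h_{\beta\mu}\,.
\end{align}
In the second line we use the commutators
\begin{align}
\nabla^\beta\nabla_\alpha h_{\beta\mu}&=\nabla_\alpha y_\mu-(Rh)_{\alpha\mu}\,,
\label{eq:comm}\\
\Box\nabla_\alpha h_{\beta\mu}&=\nabla_\alpha\Box h_{\beta\mu}
+2R^\sigma{}_{\alpha\beta}{}^{\nu}\nabla_\sigma h_{\nu\mu}
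+2R^\sigma{}_{\alpha\mu}{}^{\nu}\nabla_\sigma h_{\beta\nu}\,.
\label{eq:comm2}
\end{align}
By Eq.~\eqref{eq:kR}, the middle term on the right of Eq.~\eqref{eq:comm2}
contributes $-4Y_\mu$. Replacing $\Box h$ by $\Delta h-2Rh$, we obtain
\begin{align}
\Box W[h]_\mu&=W[\Delta h]_\mu+2U[\Delta h]_\mu-2Y_\mu-2Z_\mu
-2t^\alpha\nabla_\alpha y_\mu+\mathcal{R}_\mu\,,
\label{eq:boxW}\\
\mathcal{R}_\mu&\equiv-2k^{\alpha\beta}\nabla_\alpha(Rh)_{\beta\mu}
+2Q_{\beta\alpha\mu\nu}\nabla^\alpha h^{\beta\nu}\,.
\end{align}
Equations~\eqref{eq:cky} and~\eqref{eq:bg} imply
\begin{equation}
k^{\alpha\beta}\nabla_\alpha(Rh)_{\beta\mu}
=\nabla^\alpha\left(Q_{\alpha\beta\mu\nu}h^{\beta\nu}\right)-3Z_\mu\,,\qquad
h^{\beta\nu}\nabla^\alpha Q_{\beta\alpha\mu\nu}=Z_\mu\,.
\end{equation}
Hence $Q$ enters $\mathcal{R}_\mu$ only through the
combination~\eqref{eq:integr}:
\begin{align}
\mathcal{R}_\mu
&=-2\nabla^\alpha\left[(Q_{\alpha\beta\mu\nu}-Q_{\beta\alpha\mu\nu})
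h^{\beta\nu}\right]+4Z_\mu\nonumber\\
&=-2\nabla^\alpha\left[hK_{\mu\alpha}-K_{\mu\beta}h^\beta{}_\alpha
-K_{\nu\alpha}h^\nu{}_\mu\right]+4Z_\mu
=2K_{\mu\nu}\Theta^\nu-2Y_\mu+6Z_\mu\,.
\end{align}
The terms in $Y$ and $Z$ in Eq.~\eqref{eq:boxW} now add up to $-4Y+4Z$. They
cancel against twice Eq.~\eqref{eq:boxU}, which is the reason for choosing
$X=W+2U$. We are left with
\begin{equation}
\Box X[h]_\mu=W[\Delta h]_\mu+4U[\Delta h]_\mu
-2t^\alpha\nabla_\alpha y_\mu+2K_{\mu\nu}\Theta^\nu\,.
\label{eq:boxX}
\end{equation}

\paragraph{The Maxwell operator.}
From Eqs.~\eqref{eq:cky} and~\eqref{eq:comm},
\begin{equation}
\nabla^\mu X[h]_\mu=k^{\alpha\beta}\nabla_\alpha\Theta_\beta
+t\cdot\Theta+2\,t\cdot y\,.
\end{equation}
We insert Eq.~\eqref{eq:ricci} in Eq.~\eqref{eq:boxX} and use
Eq.~\eqref{eq:WUgauge} with $\zeta=z$. The terms
$k^{\alpha\beta}\nabla_\alpha z_\beta$ and
$k^{\alpha\beta}\nabla_\alpha\Theta_\beta$ cancel because $z-\Theta$ is a
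gradient. This leaves
\begin{align}
\left(\Mx\big[X[h]\big]+2W[\delta R]+8U[\delta R]\right)_\mu
={}&t^\alpha\nabla_\alpha(5z_\mu-2y_\mu)+K_{\mu\nu}(z^\nu+2\Theta^\nu)\nonumber\\
&+\nabla_\mu\left[t\cdot(3z-\Theta-2y)\right].
\end{align}
Now $5z-2y=z+2\Theta=3\Theta+\frac12\nabla h$ and
$3z-\Theta-2y=-\frac12\nabla h$. The right-hand side therefore equals
$\Lie_t(3\Theta+\frac12\nabla h)-\frac12\nabla\Lie_th=3\Lie_t\Theta$. This is
Eq.~\eqref{eq:identity}, and the proof is complete.

\subsection{Analysis of Radiated Quantities}
\label{sec:rad}

Suppose that $T_{\mu\nu}$ vanishes at large distances and that $h_{\mu\nu}$
is outgoing. We use Bondi--Sachs coordinates $(u,r,x^A)$ centred on the hole,
in which $t=\partial_u$, $\psi=\partial_\phi$ and the background has no
asymptotic shear. In an orthonormal frame the background metric is then that
of Schwarzschild up to $O(r^{-2})$. The associated Cartesian coordinates
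differ from $(\varpi\cos\tilde\phi,\varpi\sin\tilde\phi,
\tilde r\cos\tilde\theta)$ by $O(1/r)$, so that Eq.~\eqref{eq:k} becomes
\begin{equation}
k=r\,du\wedge dr+a\,dx\wedge dy+O(1/r)\,.
\label{eq:kfar}
\end{equation}

Let $D_A$ and $\epsilon_{AB}$ be the derivative and area form of the unit
sphere, whose metric moves the indices of $C_{AB}$, $V_A$ and $\psi^A$ below.
In Bondi gauge the nonstationary part of the perturbation has
$h_{rr}=h_{rA}=0$, $h_{ur}=O(r^{-2})$ and~\cite{FN17}
\begin{equation}
h_{AB}=rC_{AB}+O(r^{-1})\,,\qquad
h_{uA}=\tfrac12V_A+O(r^{-1})\,,\qquad
h_{uu}=\frac{D\cdot V}{2r}+O(r^{-2})\,,
\end{equation}
where $C_{AB}$ is trace-free and $V_A\equiv D^BC_{AB}$. The first term of
Eq.~\eqref{eq:kfar} contributes $r\partial_rh_{uA}-h_{uA}\to-V_A/2$ to $W_A$.
In the second term only the derivative of the retarded time survives, and it
contributes $-a\psi^B\dot C_{AB}$. Since $U_A=h_{uA}$,
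\begin{equation}
X_A=\tfrac12V_A-a\,\psi^B\dot C_{AB}+O(1/r)\,,\qquad X_u=O(1/r)\,.
\end{equation}
Up to $O(1/r)$, the local part of Eq.~\eqref{eq:solution} is then
\begin{equation}
\delta A^{\rm loc}_A=\tfrac12B_0\left(r\psi^BC_{AB}+aV_A\right)
-\tfrac13\Lambda X_A\,,\qquad
\delta A^{\rm loc}_u=\tfrac14B_0\,\psi\cdot V\,.
\end{equation}

The background magnetic field does not decay, so that $\delta F_{uA}$ depends
on the gauge at this order. An unambiguous quantity is the electric field
$E_\mu=F_{\mu\nu}v^\nu$ measured by observers who are at rest in the
background and respond freely to the wave. Their four-velocity obeys
$\partial_u\delta(v_\mu)=\frac12\partial_\mu h_{uu}$ at leading order, whence
$\delta v^r=D\cdot V/(4r)$ and $\delta v^A=-V^A/(2r^2)$. With
$F_{rA}=B_0r\psi_A$ and $F_{AB}=B_0r^2\cos\theta\,\epsilon_{AB}$, we have
\begin{equation}
-E_A=\partial_u\delta A_A-\partial_A\delta A_u
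+\tfrac14B_0\,\psi_A\,D\cdot V+\tfrac12B_0\cos\theta\,\epsilon_{AB}V^B+O(1/r)\,.
\end{equation}
We now use $\Lambda\partial_u=\frac12B_0(\Lie_\psi+2a\partial_u)$ and
$\partial_A(\psi\cdot V)=\Lie_\psi V_A-\psi^B\epsilon_{BA}\,{\rm curl}\,V$,
where ${\rm curl}\,V\equiv\epsilon^{AB}D_AV_B$. The result is
\begin{align}
E_A=\hat E_A-\frac{B_0}{2}\Big[&\left(r+\tfrac13a\Lie_\psi
+\tfrac23a^2\partial_u\right)\psi^B\dot C_{AB}
+\tfrac23\left(a\partial_u-\Lie_\psi\right)V_A\nonumber\\
&+\tfrac12\psi_A\,D\cdot V+\tfrac12\psi^B\epsilon_{BA}\,{\rm curl}\,V
+\cos\theta\,\epsilon_{AB}V^B\Big]+O(1/r)\,,
\label{eq:EA}
\end{align}
where a hat marks the field of $\hat A$.

Let $m^A\partial_A=(\partial_\theta+i\csc\theta\,\partial_\phi)/\sqrt2$, and
define the two waveforms
\begin{equation}
H\equiv C_{AB}\bar m^A\bar m^B=r(h_+-ih_\times)\,,\qquad
\Phi\equiv\sqrt2\,\bar m^AE_A/r\,.
\end{equation}
For an outgoing wave, $\Phi$ is the radiative part of the Newman--Penrose
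scalar $\Phi_2$. With $\eth=-\sqrt2\,m^AD_A$, we have
$\psi\cdot m=i\sin\theta/\sqrt2$, $\bar m^AV_A=-\eth H/\sqrt2$,
$\bar m^A\epsilon_{AB}=i\bar m_B$ and $D\cdot V-i\,{\rm curl}\,V=\eth^2H$.
Equation~\eqref{eq:EA} becomes
\begin{align}
r\Phi=r\hat\Phi-\frac{iB_0}{2}\Big[&\left(r+\tfrac13a\,\partial_\phi
+\tfrac23a^2\partial_u\right)\sin\theta\,\dot H
+\tfrac{2i}{3}\left(a\,\partial_u-\partial_\phi\right)\eth H\nonumber\\
&-\tfrac12\sin\theta\,\eth^2H-\cos\theta\,\eth H\Big]+O(1/r)\,.
\label{eq:waveform}
\end{align}
No expansion in $M$ or $a$ has been made. The operator acting on $H$ is
independent of the mass and is a quadratic polynomial in the spin.

\section{Physical and Astrophysical Setup}
\label{sec:setup}

We adopt the scenario of~\cite{Moesta10}. A distant disc maintains a field
that is uniform across a central region free of charges and currents. The
radius $r$ is taken inside this region, with $B_0r\ll1$ so that the field
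does not affect the geometry.

The solution applies whenever the spacetime is a linear perturbation of a
Kerr hole whose spin is parallel or antiparallel to the field. There are
three such situations. The first is the linear ringdown of a binary of any
mass ratio, where $M$ and $a$ refer to the remnant. This includes the four
binaries of~\cite{Moesta10}. The second is a binary at first order in the
mass ratio, where $M$ and $a$ refer to the larger hole and the orbit may be
eccentric, inclined or plunging. The third is the early inspiral at any mass
ratio, at leading post-Newtonian order, where the background is flat.

The proof used only that $\xi$ is a Killing vector commuting with $t$. For a
Schwarzschild hole the field may therefore point in any direction. A small
charge on the hole is included by adding a multiple of $t^\mu$ to $\xi^\mu$.

\section{Isolated Black Holes}
\label{sec:single}

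We begin with a test of the curvature terms in Eq.~\eqref{eq:identity}. For a
Schwarzschild hole, let $N=1-2M/r$,
$\lambda_\ell=\sqrt{(\ell-1)(\ell+2)}$ and
\begin{equation}
\mathcal{O}=-N^{-1}\partial_t^2+\partial_rN\partial_r-\ell(\ell+1)/r^2\,.
\end{equation}
The operator $\Mx$ acts as $\mathcal{O}$ on the coefficient of an odd-parity
vector harmonic $S_A$. An odd-parity vacuum perturbation has
$h_{tA}=h_0S_A$ and $h_{rA}=h_1S_A$, with $h_0=N\partial_r(r\Psi)$ and
$h_1=r\dot\Psi/N$. Here $\Psi$ obeys the Regge--Wheeler equation
$\mathcal{O}\Psi=-6M\Psi/r^3$~\cite{RW57}. Direct substitution gives
\begin{equation}
\Theta_A=2\dot\Psi S_A\,,\qquad
X_A=\left(\lambda_\ell^2\Psi+3h_0\right)S_A\,,\qquad
\mathcal{O}h_0=2\ddot\Psi+2M\lambda_\ell^2\Psi/r^3\,.
\end{equation}
The terms in $M$ cancel, leaving $\Mx[X]_A=6\ddot\Psi S_A=3\dot\Theta_A$ as
required.

Now let $h_{\mu\nu}$ be a gravitational quasinormal mode of a Kerr hole of
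any spin. It is a vacuum solution with frequency $\omega$, smooth across the
future horizon and outgoing at infinity. Since $\hat J=0$, we may take
$\hat A=0$, and
\begin{equation}
\delta A_\mu=\frac{B_0}{2}\left[h_{\mu\nu}\left(\psi^\nu+2at^\nu\right)
+\frac{m-2a\omega}{3\omega}\left(k^{\alpha\beta}\nabla_\alpha h_{\beta\mu}
+2t^\beta h_{\beta\mu}\right)\right]
\label{eq:qnm}
\end{equation}
solves the perturbed Maxwell equations everywhere outside and on the horizon.
The coefficients are stationary, regular at the horizon and of power-law
growth in $r$. Hence $\delta A$ inherits both boundary conditions from
$h_{\mu\nu}$.

Two solutions with these properties differ by a source-free Maxwell field
that is regular at the horizon and outgoing, that is, by an EM quasinormal
mode. \textit{The field of Eq.~\eqref{eq:qnm} is therefore the unique
response, unless $\omega$ is also an EM quasinormal frequency for the same
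$m$.} If the two frequencies do coincide, Eq.~\eqref{eq:qnm} remains a
solution, so there is no resonant growth in time.

In a radiation gauge, $h_{\mu\nu}$ is an explicit second-order operator
acting on Teukolsky mode functions~\cite{Chrz75,Wald78}.
Equation~\eqref{eq:qnm} then gives the EM field by differentiation alone. A
general ringdown signal is the sum of the local part and a free Maxwell field
on Kerr. The free field rings at the EM quasinormal frequencies, with
amplitudes that depend on the preceding merger.

\section{Binary Black Holes}
\label{sec:binary}

\subsection{Small Mass Ratios}

At first order in its mass $m_p$, a neutral companion is a point particle on
a geodesic $x^\mu(\tau)$. Thus
$T^{\mu\nu}=m_p\int\dot x^\mu\dot x^\nu\delta_4\,d\tau$, where $\delta_4$ is
the invariant delta function. The retarded response is obtained by taking the
retarded solutions for both $h_{\mu\nu}$ and $\hat A_\mu$.

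Equation~\eqref{eq:cky} and $\nabla^\mu T_{\mu\nu}=0$ give
\begin{equation}
\left(W[\bar T]+4U[\bar T]\right)_\mu
=\nabla^\alpha\Pi_{\alpha\mu}+2T_{\mu\nu}t^\nu-\tfrac32Tt_\mu\,,\qquad
\Pi_{\alpha\mu}\equiv k_\alpha{}^\beta T_{\beta\mu}
-k_\mu{}^\beta T_{\beta\alpha}-\tfrac12k_{\alpha\mu}T\,.
\end{equation}
For each $(\omega,m)$ the current is therefore
\begin{equation}
\hat J_\mu=-4T_{\mu\nu}\left(\xi^\nu-\tfrac23\Lambda t^\nu\right)
+2T\left(\xi_\mu-\Lambda t_\mu\right)
+\tfrac43\Lambda\nabla^\alpha\Pi_{\alpha\mu}\,.
\label{eq:Jhat}
\end{equation}
The mode amplitudes radiated by a current are given by its overlaps with
source-free Maxwell modes $b_\mu\propto e^{i\omega\tilde t-im\tilde\phi}$.
Let $f=db$, and let $e=-t\cdot\dot x$ and $j=\psi\cdot\dot x$ be the
conserved energy and angular momentum per unit mass. One integration by parts
gives
\begin{align}
\int\hat J^\mu b_\mu\,dV=m_p\int d\tau\Big\{
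&\left[2B_0(2ae-j)-\tfrac83\Lambda e\right]\dot x\cdot b
-2(\xi-\Lambda t)\cdot b\nonumber\\
&-\tfrac43\Lambda\left(k^{\alpha\beta}\dot x_\beta\dot x^\mu
+\tfrac14k^{\alpha\mu}\right)f_{\alpha\mu}\Big\}\,.
\label{eq:worldline}
\end{align}
The strain $H$ follows in the same way from the spin-2 Teukolsky
equation~\cite{Teuk73}. The full waveform~\eqref{eq:waveform} thus requires
only integrals along the orbit, and no reconstruction of the metric.

The result is simplest for a circular equatorial orbit of angular velocity
$\Omega$. Every radiating mode has $\omega=m\Omega$, so that
$\Lambda=B_0[a-1/(2\Omega)]$ is the same for all of them. On the orbit,
$\xi^\mu-\Lambda t^\mu=B_0(e-\Omega j)\dot x^\mu/(2\Omega)$.
Equation~\eqref{eq:Jhat} becomes the current of a point charge and a point
dipole,
\begin{equation}
\hat J_\mu=q\int\dot x_\mu\,\delta_4\,d\tau
+\nabla^\alpha\!\int P_{\alpha\mu}\,\delta_4\,d\tau\,,
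\end{equation}
with
\begin{equation}
q=m_pB_0\left(\frac{e}{3\Omega}+\frac{4ae}{3}-j\right),\qquad
P_{\alpha\mu}=\tfrac43m_p\Lambda\left(k_{\alpha\beta}\dot x^\beta\dot x_\mu
-k_{\mu\beta}\dot x^\beta\dot x_\alpha+\tfrac12k_{\alpha\mu}\right).
\label{eq:qP}
\end{equation}
These expressions hold for every circular equatorial geodesic and every spin.
They are equivalent sources for the decoupled part, and the total field has
no charge on the companion. In the Newtonian limit the electric dipole
contained in $P_{\alpha\mu}$ is $-m_pB_0\boldsymbol{x}/(3\Omega)$. It cancels
$q\boldsymbol{x}$, so that there is no electric-dipole radiation at leading
order.

\subsection{Early Inspiral at Any Mass Ratio}

For a wide binary we set $M=a=0$ in the background and use the quadrupole
approximation. The time-dependent part of the source is
\begin{equation}
T^{00}=\tfrac12I_{pq}\partial_p\partial_q\delta_3\,,\qquad
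T^{0i}=-\tfrac12\dot I_{ip}\partial_p\delta_3\,,\qquad
T^{ij}=\tfrac12\ddot I_{ij}\delta_3\,,
\label{eq:quadsource}
\end{equation}
where $\sI=(I_{ij})$ is the second mass moment, including its trace. The
calculation below is exact for this source. Applying it to a
self-gravitating binary involves the usual leading-order post-Newtonian
truncation.

Let $\sG$ be the matrix defined by
$\sG\boldsymbol{x}=\boldsymbol{e}_z\times\boldsymbol{x}$. The spatial part of
$W[\bar T]+4U[\bar T]$ is
$-x^j\partial_t\bar T_{ji}+(x^j\partial_j+4)\bar T_{0i}$. The second term
vanishes because $\partial_p\delta_3$ is homogeneous of degree $-4$. Using
$x^k\bar T_{ij}=-\frac12\delta_{ij}I_{kp}\partial_p\delta_3$ and
$\Lie_\psi(\sI\nabla\delta_3)=(\sI\sG-\sG\sI)\nabla\delta_3$ in
Eq.~\eqref{eq:main}, we find
\begin{equation}
\hat{\boldsymbol{J}}=\frac{B_0}{3}(2\sG\sI+\sI\sG)\nabla\delta_3\,,\qquad
\hat{\boldsymbol{E}}=\frac{B_0}{3r}
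\left[(2\sG\ddot\sI+\ddot\sI\sG)\bn\right]_\perp+O(r^{-2})\,.
\label{eq:Ehat}
\end{equation}
Here $\bn$ is the radial unit vector and $\perp$ denotes the transverse part.

Let $\sQ$ be the trace-free part of $\ddot\sI$ and
$Q_{nn}=\bn\cdot\sQ\bn$. Then $C=2\sQ^{\rm TT}$, $V=-4(\sQ\bn)_\perp$,
$D\cdot V=12Q_{nn}$ and ${\rm curl}\,V=0$. The last term in the bracket of
Eq.~\eqref{eq:EA} equals $4(\sG\sQ\bn)_\perp-4Q_{nn}\sG\bn$. Adding the local
and decoupled parts gives
\begin{equation}
\boldsymbol{E}_\perp=-B_0\,\dot\sQ^{\rm TT}\sG\bn
-\frac{B_0}{r}\left[(\sQ\sG\bn)_\perp+Q_{nn}\,\sG\bn
-\tfrac13\ddot I_{kk}\,\sG\bn\right]+O(r^{-2})\,.
\label{eq:PN}
\end{equation}

This formula can be checked without the tensor $k$. In Lorenz gauge for both
fields, the flat-space Maxwell equations are
$\Box\delta A_\mu=F^{\alpha\beta}\partial_\alpha h_{\mu\beta}$. With
$\boldsymbol{R}=\boldsymbol{x}-\boldsymbol{x}'$, their retarded solution is
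\begin{equation}
\delta A_\mu=2B_0\int\frac{(\sG\boldsymbol{R})^j}{|\boldsymbol{R}|}\,
\bar T_{\mu j}(t-|\boldsymbol{R}|,\boldsymbol{x}')\,d^3x'\,.
\label{eq:direct}
\end{equation}
For trace-free $\sI$, the transverse part of $\delta F_{0i}$ is
\begin{equation}
B_0\dot\sQ^{\rm TT}\sG\bn+\frac{B_0}{r}
\left[\sQ\sG\bn-2\sG\sQ\bn+\tfrac32Q_{nn}\sG\bn\right]_\perp\,.
\end{equation}
Free observers have the velocity
$\boldsymbol{v}=(2\sQ\bn-\frac12Q_{nn}\bn)/r$ in this gauge, and
$-E_i=\delta F_{0i}+B_0(\sG\boldsymbol{v})_i$ reproduces Eq.~\eqref{eq:PN}.
For a pure trace, $\boldsymbol{v}$ vanishes at order $1/r$ and
Eq.~\eqref{eq:direct} gives
$\delta\boldsymbol{A}=\frac13B_0\sG\nabla(I_{kk}/r)$. This reproduces the
remaining term.

The term in $\ddot I_{kk}$ is magnetic-dipole radiation. The trace of $\sI$
produces no GWs, so that \textit{two sources of the
form~\eqref{eq:quadsource} can have identical gravitational waveforms and
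different EM ones}. The decoupled part of Eq.~\eqref{eq:waveform} therefore
cannot be replaced by any universal operator acting on $H$. For a binary with
reduced mass $\mu$ and separation $d(t)$, we have $I_{kk}=\mu d^2$, and the
effect appears as soon as the orbit is eccentric.

\subsection{Multipolar Structure and Spin Dependence}

We return to the Kerr background and expand $H$ and $\Phi$ in harmonics
${}_sY_{\ell m}$ with $s=-2$ and $s=-1$, respectively. We choose the phases
so that~\cite{Goldberg67}
\begin{align}
\eth\,{}_sY_{\ell m}&=\sqrt{(\ell-s)(\ell+s+1)}\;{}_{s+1}Y_{\ell m}\,,\qquad
\bar\eth\,{}_sY_{\ell m}=-\sqrt{(\ell+s)(\ell-s+1)}\;{}_{s-1}Y_{\ell m}\,,
\nonumber\\
\cos\theta\,{}_sY_{\ell m}&=c^s_{\ell+1}\,{}_sY_{\ell+1,m}
-\frac{ms}{\ell(\ell+1)}\,{}_sY_{\ell m}+c^s_\ell\,{}_sY_{\ell-1,m}\,,\qquad
c^s_\ell=\sqrt{\frac{(\ell^2-m^2)(\ell^2-s^2)}{\ell^2(4\ell^2-1)}}\,.
\end{align}
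Write $Y_\ell={}_{-1}Y_{\ell m}$ and $\kappa_\ell=c^{s}_\ell|_{s=-1}$. The
relations $\sin\theta=[\eth,\cos\theta]=[\bar\eth,\cos\theta]$ give
\begin{align}
\sin\theta\;{}_{-2}Y_{\ell m}&=\lambda_\ell\left[
\frac{\kappa_{\ell+1}}{\ell+2}Y_{\ell+1}+\frac{m}{\ell(\ell+1)}Y_\ell
-\frac{\kappa_\ell}{\ell-1}Y_{\ell-1}\right],\nonumber\\
\sin\theta\;\eth^2{}_{-2}Y_{\ell m}&=\lambda_\ell\left[
-(\ell+1)\kappa_{\ell+1}Y_{\ell+1}+mY_\ell+\ell\kappa_\ell Y_{\ell-1}\right].
\end{align}
For a component of frequency $\omega$, define
\begin{equation}
w=-i\omega r+\tfrac13\,a\omega\,(m-2a\omega)\,.
\end{equation}
Substitution in Eq.~\eqref{eq:waveform} yields, up to $O(1/r)$,
\begin{align}
r\Phi_{\ell m}=r\hat\Phi_{\ell m}-\frac{iB_0}{2}\bigg\{
&\lambda_\ell\left[\frac{m}{\ell(\ell+1)}
\left(w+\frac{(\ell-2)(\ell+3)}{6}\right)+\frac{2a\omega}{3}\right]H_{\ell m}
\nonumber\\
&+\frac{\kappa_\ell\lambda_{\ell-1}}{\ell+1}
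\left(w+\tfrac12\lambda_{\ell-1}^2\right)H_{\ell-1,m}
-\frac{\kappa_{\ell+1}\lambda_{\ell+1}}{\ell}
\left(w+\tfrac12\lambda_{\ell+1}^2\right)H_{\ell+1,m}\bigg\}\,,
\label{eq:modes}
\end{align}
where terms containing $H_{\ell'm}$ with $\ell'<\max(2,|m|)$ are absent. For
the quasinormal solution~\eqref{eq:qnm} we have $\hat\Phi=0$, and
Eq.~\eqref{eq:modes} fixes every EM amplitude in terms of the gravitational
ones.

The dominant mode is
\begin{equation}
\Phi_{22}=-\frac{iB_0}{3}\left[1+\frac{ia}{3r}(8-2a\omega)\right]\dot H_{22}
+iB_0\sqrt{\frac{5}{63}}\;\frac{w+5}{r}\,H_{32}+\hat\Phi_{22}+O(r^{-2})\,.
\label{eq:22}
\end{equation}
The factor relating it to $\dot H_{22}$ is $-iB_0/3$, with a correction due
to the spin. For $a=0$ this factor has no correction of order $1/r$. The
product $(\ell-2)(\ell+3)$ in Eq.~\eqref{eq:modes} shows that this
cancellation is special to $\ell=2$. For the fundamental mode of a remnant
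with $a=0.7M$, where $M\omega\simeq0.53-0.08i$~\cite{BCW06}, the square
bracket shifts the phase by about $0.017$ rad at $r=100M$.

The higher modes behave differently. For $|\omega|r\gg1$, the local part of
$\Phi_{32}$ contains $H_{22}$ and $H_{32}$ with the weights $\sqrt{2/63}$ and
$\sqrt{10}/6$. The first contribution is the larger one whenever
$|H_{32}|<|H_{22}|/3$. The amplitude of $\Phi_{32}$ then need not be
proportional to that of $\dot H_{32}$, although the two modes have the same
frequency during a circular inspiral. This agrees with the qualitative
behaviour reported in~\cite{Moesta10}.

\section{Astrophysical Detectability}
\label{sec:astro}

At large $r$, Eq.~\eqref{eq:waveform} reduces to
$\Phi=-\frac i2B_0\sin\theta\,\dot H$. Leaving aside cross terms with the
static field, the induced wave carries the power $r^2|\Phi|^2/4\pi$ per unit
solid angle, against $|\dot H|^2/16\pi$ for the GWs. Their ratio is
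$B_0^2r^2\sin^2\theta$, which is the classical conversion
probability~\cite{Gert62,Zeld73}. Its average over the $\ell=|m|=2$ pattern
is
\begin{equation}
\frac{10}{21}B_0^2r^2\simeq9\times10^{-10}
\left(\frac{B_0}{10^4\,{\rm G}}\right)^2
\left(\frac{M}{10^8M_\odot}\right)^2\left(\frac{r}{10^3M}\right)^2\,.
\label{eq:eff}
\end{equation}
An efficiency measured on a large sphere therefore depends on the radius of
the sphere. The decoupled part, by contrast, has a finite flux at infinity.
For a wide circular binary orthogonal to the field, Eq.~\eqref{eq:Ehat} gives
$\frac{8}{45}B_0^2\mu^2d^4\Omega^4$ for this part alone. This is
$B_0^2/(36\Omega^2)$ times the GW luminosity.

The energies tabulated in~\cite{Moesta10} have ratios
$E_{\rm EM}/E_{\rm GW}$ between $5.7\times10^{-6}$ and $6.4\times10^{-6}$.
Their near independence of the spins is what the conversion term suggests.
However, Eq.~\eqref{eq:eff} with $B_0M=10^{-4}$ and $r=100M$ is about eight
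times larger. We have not identified the origin of this factor, and we claim
no quantitative agreement with that table.

Our results do not alter the conclusion of~\cite{Moesta10} that a direct
detection is unlikely. Both parts of the signal oscillate at orbital or
quasinormal frequencies, which for supermassive holes lie far below the radio
band.

\section{Concluding Remarks}
\label{sec:end}

We have solved the Maxwell equations for a uniform magnetic field on a
linearly perturbed Kerr spacetime. The main findings are as follows.

\begin{itemize}
\item The induced field is a first-order operator acting on the metric
perturbation, plus an ordinary Maxwell field whose source is confined to the
matter. The decomposition holds from the horizon to infinity, for any spin.

\item Each gravitational quasinormal mode drives the closed-form
field~\eqref{eq:qnm}.

\item For a small companion, the decoupled part is given by the orbital
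integrals~\eqref{eq:worldline}. On a circular equatorial orbit it is the
field of the charge and dipole~\eqref{eq:qP}.

\item Through order $1/r$, the local part of each EM multipole is a
combination of three GW multipoles. The coefficients are explicit and
quadratic in the spin.

\item The GW signal does not in general determine the EM one. The simplest
exception is the magnetic-dipole term in Eq.~\eqref{eq:PN}.
\end{itemize}

We have not treated the nonlinear merger of comparable masses,
zero-frequency perturbations, a field inclined to the spin, or the effects of
a plasma. Within its range, the solution provides exact time-dependent
benchmarks for codes that evolve magnetic fields around black holes.

\begin{thebibliography}{99}

\bibitem{Pal09} C. Palenzuela, M. Anderson, L. Lehner, S. L. Liebling and
D. Neilsen, Phys. Rev. Lett. \textbf{103}, 081101 (2009).

\bibitem{Pal10} C. Palenzuela, L. Lehner and S. Yoshida, Phys. Rev. D
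\textbf{81}, 084007 (2010).

\bibitem{Moesta10} P. M\"osta, C. Palenzuela, L. Rezzolla, L. Lehner,
S. Yoshida and D. Pollney, Phys. Rev. D \textbf{81}, 064017 (2010),
arXiv:0912.2330.

\bibitem{PLL10} C. Palenzuela, L. Lehner and S. L. Liebling, Science
\textbf{329}, 927 (2010).

\bibitem{Moesta12} P. M\"osta, D. Alic, L. Rezzolla, O. Zanotti and
C. Palenzuela, Astrophys. J. Lett. \textbf{749}, L32 (2012).

\bibitem{Alic12} D. Alic, P. M\"osta, L. Rezzolla, O. Zanotti and
J. L. Jaramillo, Astrophys. J. \textbf{754}, 36 (2012).

\bibitem{Gert62} M. E. Gertsenshtein, Sov. Phys. JETP \textbf{14}, 84 (1962).

\bibitem{Zeld73} Ya. B. Zel'dovich, Sov. Phys. JETP \textbf{38}, 652 (1974).

\bibitem{Domcke25} V. Domcke, C. Garcia-Cely and S. M. Lee,
\textit{Gravitational wave scattering on magnetic fields}, arXiv:2507.16609.

\bibitem{Lyut11} M. Lyutikov, Phys. Rev. D \textbf{83}, 064001 (2011).

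\bibitem{Morozova14} V. S. Morozova, L. Rezzolla and B. J. Ahmedov, Phys.
Rev. D \textbf{89}, 104030 (2014).

\bibitem{Yang16} H. Yang and F. Zhang, Astrophys. J. \textbf{817}, 183
(2016), arXiv:1508.02119.

\bibitem{Clarkson04} C. A. Clarkson, M. Marklund, G. Betschart and
P. K. S. Dunsby, Astrophys. J. \textbf{613}, 492 (2004),
arXiv:astro-ph/0310323.

\bibitem{Sotani14} H. Sotani, K. D. Kokkotas, P. Laguna and C. F. Sopuerta,
Gen. Relativ. Gravit. \textbf{46}, 1675 (2014), arXiv:1402.0251.

\bibitem{Wald74} R. M. Wald, Phys. Rev. D \textbf{10}, 1680 (1974).

\bibitem{Komar59} A. Komar, Phys. Rev. \textbf{113}, 934 (1959).

\bibitem{PR86} R. Penrose and W. Rindler, \textit{Spinors and Space-Time},
Vol.~2 (Cambridge University Press, 1986).

\bibitem{AAB19} S. Aksteiner, L. Andersson and T. B\"ackdahl, Phys. Rev. D
\textbf{99}, 044043 (2019).

\bibitem{DKW22} S. R. Dolan, C. Kavanagh and B. Wardell, Phys. Rev. Lett.
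\textbf{128}, 151101 (2022).

\bibitem{WKD24} B. Wardell, C. Kavanagh and S. R. Dolan, \textit{Sourced
metric perturbations of Kerr spacetime in Lorenz gauge}, arXiv:2406.12510.

\bibitem{KN26} \textit{First-order hidden symmetry and reconstruction of
Kerr--Newman perturbations}, arXiv:2612.45420.

\bibitem{FKK17} V. P. Frolov, P. Krtou\v{s} and D. Kubiz\v{n}\'ak, Living
Rev. Relativ. \textbf{20}, 6 (2017).

\bibitem{Teuk73} S. A. Teukolsky, Astrophys. J. \textbf{185}, 635 (1973).

\bibitem{FN17} \'E. \'E. Flanagan and D. A. Nichols, Phys. Rev. D
\textbf{95}, 044002 (2017).

\bibitem{RW57} T. Regge and J. A. Wheeler, Phys. Rev. \textbf{108}, 1063
(1957).

\bibitem{Chrz75} P. L. Chrzanowski, Phys. Rev. D \textbf{11}, 2042 (1975).

\bibitem{Wald78} R. M. Wald, Phys. Rev. Lett. \textbf{41}, 203 (1978).

\bibitem{Goldberg67} J. N. Goldberg, A. J. Macfarlane, E. T. Newman,
F. Rohrlich and E. C. G. Sudarshan, J. Math. Phys. \textbf{8}, 2155 (1967).

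\bibitem{BCW06} E. Berti, V. Cardoso and C. M. Will, Phys. Rev. D
\textbf{73}, 064030 (2006).

\end{thebibliography}

\end{document}
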